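\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On multiplicative lifts of Weyl group invariants to $H^*(BPU_n;\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R35, 55R40, 55T20, 13A50}

\begin{abstract}
We show that for every cube-free $n$ the restriction homomorphism
$H^*(BPU_n;\Z)\to H^*(BT_{PU_n};\Z)^W$ has a section which is a homomorphism of graded rings. For arbitrary $n$, such a section exists after inverting the primes whose cubes divide $n$. We also show that restriction to the integral Weyl group invariants is onto for every group $SU_n/\mu_\ell$ with $n$ cube-free.
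\end{abstract}

\maketitle

\section{Introduction}

For a compact connected Lie group $G$ with maximal torus $T_G$ and Weyl group $W$, restriction of characteristic classes defines a ring homomorphism
\[\rho_{G;R}\colon H^*(BG;R)\to H^*(BT_G;R)^W.\]
It is bijective for $R=\Q$, so the kernel of $\rho_{G;\Z}$ is the torsion ideal. Feshbach \cite{Fe} and Benson and Wood \cite{BW} found spin groups for which $\rho_{G;\Z}$ is not onto.

For the projective unitary groups, Toda \cite{To} computed the mod $2$ cohomology of $BPU_n$ when $n=4$ or $n\equiv2\pmod 4$. Building on work of Vezzosi \cite{Ve}, Vistoli \cite{Vi} proved that $\rho_{PU_p;\Z}$ has a multiplicative section when $p$ is an odd prime. Fan determined the rings $H^*(BPU_4;\Z)$ and $H^*(BPU_p;\F_p)$ \cite{Fa1,Fa3}. The main theorem of Crowley and Gu \cite[Theorem 1.1]{CG} states that $\rho_{PU_n;\Z}$ is onto for all $n$, and hence splits additively. They leave open whether it splits as a map of rings. We prove that it does for all cube-free $n$.

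\begin{theorem}\label{thm:main}
Let $n$ be cube-free, and let $R$ be $\Z$ or a field. There is a homomorphism of graded $R$-algebras
\[\sigma\colon H^*(BT_{PU_n};R)^W\to H^*(BPU_n;R)\]
with $\rho_{PU_n;R}\circ\sigma=\mathrm{Id}$. For arbitrary $n$, let $N$ be the product of the primes whose cubes divide $n$. Then the same holds for $R=\Z[1/N]$, and for every field in which $N$ is invertible.
\end{theorem}

Crowley and Gu also ask for ``projective Chern classes'' lifting generators of the invariants. Theorem~\ref{thm:main} shows that lifts can be chosen with no torsion corrections in their relations.

\begin{corollary}
If $n$ is cube-free, then $H^*(BPU_n;\Z)$ is the direct sum of its torsion ideal and a subring isomorphic to $H^*(BT_{PU_n};\Z)^W$. Any family of integral Weyl group invariants lifts to characteristic classes satisfying exactly the same polynomial relations. \qed
\end{corollary}

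The method also extends surjectivity from the adjoint group to its covers.

\begin{theorem}\label{thm:covers}
If $n$ is cube-free and $\ell\mid n$, then $\rho_{SU_n/\mu_\ell;\,\Z}$ is onto.
\end{theorem}

For odd $n$ these groups have split torus normalizers, so Theorem~\ref{thm:covers} answers \cite[Question 1.11]{CG} for them.

One would like Theorem~\ref{thm:main} over $\Z$ for every $n$. We have neither a proof nor a counterexample at a prime whose cube divides $n$.

Our proofs do not use \cite[Theorem 1.1]{CG}. Its proof applies \cite[Lemma 3.6]{CG}, which is stated for complexes with only even cells, to complexes with odd cells, and we have not been able to justify that step. We know of no counterexample to the theorem itself.

\subsection{Normalising a lift}
We work one prime $p$ at a time. Following Vistoli, we control lifts of invariants by their restrictions to non-toral abelian subgroups. For $PU_{p^r}$ these restrictions were related to symplectic invariants by Gu \cite{Gu}. When $p$ is odd and $p^2\mid n$, two difficulties arise. The restrictions need not determine a class: Fan \cite{Fa2} showed that $H^*(BPU_{p^2};\F_p)$ is not detected on elementary abelian subgroups. Also, the restrictions have nilpotent components, which must be chosen multiplicatively.

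We overcome the first difficulty by showing that undetected classes have Eilenberg--Moore filtration less than $2p-2$, so that a grading by weights separates them from our lifts. We overcome the second with the explicit classes \eqref{eq:U}.

\subsection*{Organisation}
Section~\ref{s:EM} sets up the spectral sequence, and Section~\ref{s:sub} treats the non-toral subgroups. In Section~\ref{s:loc} we construct the image of $\sigma$ after inverting one class $\xi_1$. Section~\ref{s:unloc} removes the localization, and Section~\ref{s:proofs} proves the two theorems. The appendix proves two lemmas on symmetric polynomials.

\section{The Eilenberg--Moore spectral sequence for $BPU_n$}\label{s:EM}

Fix a prime $p$ and write $n=p^rm$ with $p\nmid m$. Coefficients are in $\F=\F_p$ unless indicated. Let $T_n\subset PU_n$ be the diagonal torus, and put
\[H_n=H^*(BPU_n),\qquad M_n=H^*(BU_n)=\F[t_1,\dots,t_n]^W,\qquad A_n=H^*(BT_n)^W.\]
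The divided difference
\[\partial g=\sum_{v\in W}v\Big(g\Big/\prod_{j<k}(t_j-t_k)\Big)\]
maps $H^*(BT_n)=\F[t_j-t_k]$ onto an ideal $J_n\subseteq A_n$. We omit the subscript $n$ when no confusion can arise.

The action of $BS^1$ on $BU_n$ makes $M$ a module over the additive group $\Ga$, by $t_j\mapsto t_j+t$. As in \cite{To}, the bar construction gives a multiplicative spectral sequence
\begin{equation}\label{eq:EM}
E_2^s=\cH_n^s\coloneqq H^s(\Ga,M_n)\ \Longrightarrow\ H_n,
\end{equation}
whose filtration we denote by $F^s$. Give $t$ and the $t_j$ \emph{weight} $1$. A class in $\cH^s$ of weight $w$ has degree $s+2w$, and we call $w-ps/2$ its \emph{excess}. We have $\cH^0=A$, and the edge homomorphism is $\rho$. There is a similar spectral sequence over $\Z_p$, with $E_2$-page $\cH_{\Z_p}$. Its $E_1$-page is torsion-free, so the Bockstein $\beta$ maps $F^sH$ to $F^{s+1}H$ and induces the Bockstein of $\cH$.

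Let $\iota$ be the fundamental class of $K(\Z,3)$. For odd $p$ put
\[\lambda_0=\iota,\qquad \lambda_j=P^{p^{j-1}}\lambda_{j-1},\qquad \xi_j=\beta\lambda_j\qquad(j\ge1).\]
The classes $\lambda_j$ and $\xi_j$ have weight $p^j$ and filtrations $1$ and $2$. They represent the generators of
\[H^*(\Ga,\F)=\Lambda(\lambda_0,\lambda_1,\dots)\otimes\F[\xi_1,\xi_2,\dots].\]
For $p=2$ put $\xi_1=\iota$ and $\xi_{j+1}=Sq^{2^j}\xi_j$. Then $\xi_j$ has weight $2^{j-1}$ and filtration $1$, we have $\beta\xi_{j+1}=\xi_j^2$, and $H^*(\Ga,\F)=\F[\xi_1,\xi_2,\dots]$. We use the same letters for the images in $H$ and $\cH$.

\smallskip\noindent
\textbf{Convention.} For $p=2$, omit the $\lambda_j$, the classes $\omega,\nu,u$ introduced below, and all terms containing them.
\smallskip

We may view \eqref{eq:EM} as the \'etale descent spectral sequence of $BGL_n\to BPGL_n$ over $\overline\Q$. Choose a Galois automorphism whose $p$-adic cyclotomic character $\zeta$ has order $p-1$. It acts on the weight $w$ part of $E_2$ by $\zeta^{-w}$. Its generalized eigenspaces grade the rings $H$ and $H^*(BPU_n;\Z_p)$ by $w\in\Z/(p-1)$. We say that a homogeneous class of degree $k$ has \emph{type} $k-2w\in\Z/(2p-2)$. The exact filtration of such a class is congruent to its type. In particular:
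\begin{itemize}
\item a class of type $0$ in $F^1$ lies in $F^{2p-2}$;
\item every nonzero differential of \eqref{eq:EM} has length at least $2p-1$.
\end{itemize}
The $\xi_j$ and $\lambda_j$ are homogeneous. Chern classes and their Gysin images have type $0$.

Let $\gamma_j$ be the operator on $M$ which takes the coefficient of $t^{p^j}$ in the coaction. Then $\cH$ is an Ext group over $\bigotimes_j\F[\gamma_j]/(\gamma_j^p)$. Tensoring the minimal resolutions, we compute it by a complex
\[C=M\otimes H^*(\Ga,\F)\]
of $\F[\xi_1,\xi_2,\dots]$-modules, in which the variables $\lambda_j,\xi_{j+1}$ belong to $\gamma_j$. All elements of $C$ have excess at least $1-p/2$, and $\xi_1$ has excess $0$. Put
\[L=H[\xi_1^{-1}],\qquad \cL=\cH[\xi_1^{-1}],\qquad K=\F[\xi_1^{\pm1},\xi_2]\otimes\Lambda(\lambda_0,\lambda_1).\]
In a fixed degree, raising the filtration lowers the excess. So the localized filtration $F^sL$, $s\in\Z$, is exhaustive and vanishes in each degree for large $s$, and \eqref{eq:EM} localizes to a convergent spectral sequence $\cL\Rightarrow L$.

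The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:acyclic}
Let $M'$ be the common kernel on $M$ of the $\gamma_j$ with $j\ge r$. The inclusion
\[M'\otimes\Lambda(\lambda_0,\dots,\lambda_{r-1})\otimes\F[\xi_1,\dots,\xi_r]\subseteq C\]
is a quasi-isomorphism, and $(\gamma_0\cdots\gamma_{r-1})^{p-1}M'\subseteq J$.
\end{lemma}

\begin{lemma}\label{lem:free}
Let $i\in\{1,2\}$ and suppose that $q=p^i$ divides $n$. Then the quotient of $M$ by the subspace $\F[c_q^q,c_{2q}^q,\dots,c_n^q]$ is free over $\F[\gamma_{i-1}]/(\gamma_{i-1}^p)$.
\end{lemma}

If $r=0$, Lemma~\ref{lem:acyclic} gives $H=\cH=A=J$. If $r=1$, it identifies $\cL$ with the Tate cohomology of $\gamma_0$ on $M'$. Also $\xi_1J=0$, since $\partial$ is an equivariant map from the acyclic module $\F[t_1,\dots,t_n]$. Hence
\begin{equation}\label{eq:r1}
\cL^0=A/J\quad\text{and}\quad\cL^s=\cH^s\ \ (s>0)\qquad\text{if }r=1.
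\end{equation}

In the situation of Lemma~\ref{lem:free}, repeating each variable $q$ times defines an equivariant map $M_n\to M_{n/q}$. It kills the image of $\gamma_{i-1}$ and sends $c_{jq}^q$ to $c_j^{q^2}$. So the Tate cohomology of $\gamma_{i-1}$ is
\begin{equation}\label{eq:Tate}
\widehat H^*(\gamma_{i-1};M_n)=\F[\xi_i^{\pm1}]\otimes\Lambda(\lambda_{i-1})\otimes\{f^{q^2}\mid f\in M_{n/q}\}.
\end{equation}
On the last factor, $\gamma_j$ acts trivially for $j<2i$, and $\gamma_{2i+j}f^{q^2}=(\gamma_jf)^{q^2}$.

Take $i=1$ and invert $\xi_1$ in the Hochschild--Serre spectral sequence of the Frobenius kernel of $\Ga$. We obtain a multiplicative spectral sequence
\begin{equation}\label{eq:HS}
E_2=K\otimes\cH_{n/p}\ \Longrightarrow\ \cL_n,
\end{equation}
where weights in $\cH_{n/p}$ are multiplied by $p^2$. Its filtration is bounded in terms of the excess, hence finite in each bidegree. The classes $\xi_{j+2},\lambda_{j+2}$ are represented by $\xi_j,\lambda_j\in\cH_{n/p}$. An invariant $f\in A_n$ is represented in filtration $0$ by the element $\phi\in A_{n/p}$ with $f|_{T_{n/p}}=\phi^{p^2}$.

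\section{Non-toral subgroups and symplectic invariants}\label{s:sub}

From now on $r\in\{1,2\}$.

\subsection{The subgroups $D_i$}
For $1\le i\le r$ and $q=p^i$, let $V_i\cong(\Z/p)^{2i}$ be the image in $PU_q$ of the Heisenberg group, with $V_2=V_1\times V_1$. Tensor product embeds $D_i=V_i\times T_{n/q}$ in $PU_n$. Let $\res_i$ denote restriction to $D_i$.

The ring $H^*(BV_i)$ has polynomial generators $y_k,z_k$ for $1\le k\le i$. For odd $p$ they are the Bocksteins of exterior generators $a_k,b_k$, and we put $\omega=\sum a_kb_k$. The class $\iota$ restricts to the class of the Heisenberg extension, so for suitable generators
\[\xi_j=\sum_k(y_k^{p^j}z_k-y_kz_k^{p^j}),\qquad \lambda_j=\sum_k(y_k^{p^j}b_k-z_k^{p^j}a_k),\qquad \beta\omega=\lambda_0.\]

Let $Q_i(X)=\prod_\chi(X+c_1(\chi))$, where $\chi$ runs over the characters of $V_i$. This polynomial is additive. For $\phi\in A_{n/q}$ put $\phi^{[i]}=\phi(Q_i(t_1),Q_i(t_2),\dots)$. The normalizer of $D_i$ induces $Sp_{2i}(\F)$ on $V_i$, and all permutations of the $t_j$. Through block diagonal matrices with Heisenberg blocks it also induces all substitutions $t_j\mapsto t_j+c_1(\chi_j)$. Hence $\res_i$ takes values in
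\[S_i\coloneqq H^*(BV_i)^{Sp_{2i}(\F)}\otimes A_{n/q}^{[i]}.\]

\begin{lemma}\label{lem:classes}
For $\phi\in J_{n/q}$ there is a class $\pi_i(\phi)\in H$ of type $0$, the reduction of an integral class, with $\res_i\pi_i(\phi)=\phi^{[i]}$. If $r=2$, then $\res_2\pi_1(\phi)=0$.
\end{lemma}

\begin{proof}
Write $\phi=\partial g$, with $g$ a polynomial in the $t_j-t_1$. Let $Z_1,\dots,Z_{n/q}$ be the standard representations of $U_q^{n/q}$. Substitute $c_{q^2}(Z_j\otimes Z_1^*)$ for $t_j-t_1$ in $g$, and apply the Gysin map of $U_q^{n/q}/S^1\subset PU_n$.

The fixed points of $D_i$ on the partial flag manifold are the orderings of the $n/q$ irreducible blocks of $\mathbb C^n$. The Euler class of $Z_j\otimes Z_k^*$ on $D_i$ is $Q_i(t_j)-Q_i(t_k)$, a non-zero-divisor. So the localization formula gives $\phi^{[i]}$. For $q=p$, the group $D_2$ has no fixed point, and the formula gives $0$.
\end{proof}

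\subsection{The rings $S_1$ and $S_2$}
For $i=1$, the generators $y_1,z_1$ are roots of $X^{p^2}-dX^p+\xi_1^{p-1}X$, where $d=\xi_2/\xi_1$. By Dickson's theorem the polynomial invariants are $\F[\xi_1,d]$. Since $\lambda_0\lambda_1=-\xi_1\omega$, we have
\[S_1[\xi_1^{-1}]=K\otimes A_{n/p}^{[1]}.\]

For $i=2$, let $X^{p^4}-d_3X^{p^3}+d_2X^{p^2}-\cdots$ be the polynomial whose roots are the linear forms in the $y_k,z_k$. A theorem of Carlisle and Kropholler \cite[\S8.3]{Be} states that $\F[y_1,z_1,y_2,z_2]^{Sp_4(\F)}$ is generated by $\xi_1,\xi_2,\xi_3,d_2,d_3$.

The symplectic pairings of the Frobenius twists of the vector $(y_1,z_1,y_2,z_2)$ are $\xi_{k-j}^{p^j}$, for $j<k$. The Pfaffian $\Delta$ of this matrix for $0\le j,k\le3$ is, up to sign, the Moore determinant. So it is a product of distinct linear forms, and $\lambda_0,\dots,\lambda_3$ become exterior generators when $\Delta$ is inverted.

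It is convenient to change generators. Put $e_1=d_3$ and $e_2=d_2-\xi_1^{p^3-p^2}$. \emph{From now on $\xi_3$ and $\lambda_3$ denote $\xi_3+\xi_1^{p^2-p+1}$ and $\lambda_3+\xi_1^{p^2-p}\lambda_1$}, in $H$ as well. This changes neither their types nor their images in $\cH$. Put
\[O=\F[\xi_1,\dots,\xi_4]\otimes\Lambda(\lambda_0,\dots,\lambda_3)\otimes A_m^{[2]}.\]
Grade $O$ and $S_1[\xi_1^{-1}]$ by giving the $\xi_j,\lambda_j$ their filtrations and the factor $A$ degree $0$. We call this grading \emph{order}. The order and the \emph{leading form} of an inhomogeneous element refer to its lowest component.

Pairing the Dickson relation with the first Frobenius twist gives the second of the identities
\begin{equation}\label{eq:rel}
\Delta=\xi_1^p\xi_3-\xi_2^{p+1},\qquad \xi_3^p=e_1\xi_2^p-e_2\xi_1^p+\xi_1\Delta^{p-1}.
\end{equation}
Cramer's rule for Pfaffians gives
\begin{equation}\label{eq:lead}
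\begin{gathered}
\Delta e_1=\xi_1^p\xi_4-\xi_2\xi_3^p+\cdots,\qquad \Delta e_2=\xi_2^p\xi_4-\xi_3^{p+1}+\cdots,\\
\Delta\omega=-\Omega+\cdots,\qquad \Delta\omega^2=\pm2\lambda_0\lambda_1\lambda_2\lambda_3,
\end{gathered}
\end{equation}
where $\Omega=\xi_1\lambda_2\lambda_3-\xi_2\lambda_1\lambda_3+\xi_3\lambda_1\lambda_2$. The dots denote terms of $O$ whose orders are higher by multiples of $2p-2$. Thus $S_2[\Delta^{-1}]=O[\Delta^{-1}]$, and this ring is graded by order.

Put $\tau=(y_2^{p^2}-dy_2^p+\xi_1^{p-1}y_2)^{p-1}$, where $d$ and $\xi_1$ are formed from $y_1,z_1$. The Dickson polynomial of $y_1,z_1,y_2$ begins with $X^{p^3}-(d^p+\tau)X^{p^2}$. Hence
\begin{equation}\label{eq:hyper}
e_1=(d^p+\tau)^p\qquad\text{on the hyperplane }z_2=0.
\end{equation}
Finally, put
\[P'=K[e_1]\otimes A_m^{[2]},\qquad P=P'[\xi_3]\otimes\Lambda(\lambda_2,\lambda_3).\]

\begin{lemma}\label{lem:S2}
We have $S_2[\xi_1^{-1}]=P\oplus P'\nu=P\oplus P'\omega$ for a class $\nu$ with $\Delta\nu\equiv\lambda_2\lambda_3$ modulo $(\lambda_0,\lambda_1)P$.
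\end{lemma}

\begin{proof}
We may ignore the factor $A_m^{[2]}$. By \eqref{eq:rel} the polynomial invariants become $\F[\xi_1^{\pm1},\xi_2,\xi_3,e_1]$. This settles $p=2$, so let $p$ be odd.

Once $\xi_1$ is inverted, $\lambda_0,\lambda_1$ span an orthogonal summand of the symplectic module of classes of exterior degree $1$. Let $\mu_2,\mu_3$ be the projections of $\lambda_2,\lambda_3$ to its complement, and let $\nu=\mu_2\mu_3/\Delta$. Then $\omega=-\lambda_0\lambda_1/\xi_1-\xi_1\nu$, and $\nu$ generates the second exterior power of the complement.

Expand an invariant in the basis $\{1,\lambda_0,\lambda_1,\lambda_0\lambda_1\}\cdot\{1,\mu_2,\mu_3,\nu\}$. The coefficients are polynomial invariants divided by powers of $\Delta$. By the orthogonal decomposition, those belonging to $1$ and $\nu$ have no pole along $\Delta$. On $z_2=0$ we have $\mu_3=(d^p+\tau)\mu_2$ and $\mu_2\ne0$. By \eqref{eq:hyper}, $\mu_2$ and $\mu_3$ are independent there over $\F[\xi_1^{\pm1},\xi_2,e_1]$, which is the ring of polynomial invariants modulo $\Delta$. So the remaining coefficients have no pole either. The lemma follows, since $\Delta$ is linear in $\xi_3$ with unit leading coefficient.
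\end{proof}

\subsection{The subrings $\Sigma_1$ and $\Sigma_2$}
Let $\Sigma_1=\F[d]\otimes\Lambda(\omega)\otimes A_{n/p}^{[1]}$. This is the homogeneous part of order $0$ in $S_1[\xi_1^{-1}]$.

For odd $p$ and a form $\Phi$ of degree $p-1$ in $\xi_1,\xi_2,\xi_3$, put $\dot\Phi=\sum_j(\partial\Phi/\partial\xi_j)\lambda_j$. Then $\beta\dot\Phi=-\Phi$, and we define
\begin{equation}\label{eq:U}
\Theta_\Phi=\Phi\omega+\dot\Phi\lambda_0=-\beta(\dot\Phi\omega)\in S_2.
\end{equation}
Let $\Sigma_2\subseteq S_2$ be the span over $\F[e_1,e_2]\otimes A_m^{[2]}$ of $1$, the $\Theta_\Phi$ and the $\Phi\omega^2$. A product $\Theta_\Phi\Theta_\Psi$ is a $\beta$-cycle of top exterior degree, and is therefore zero. So $\Sigma_2$ is a subring. By \eqref{eq:lead}, all components of its elements have orders in $(2p-2)\Z_{\ge0}$.

Let $\bar e_1,\bar e_2$ be the leading forms of $e_1,e_2$. Put $R_0=\F[\bar e_1,\bar e_2]$ and $\bar R=R_0[\xi_1,\xi_2,\xi_3]$. By \eqref{eq:lead} we have $\bar R[\Delta^{-1}]=\F[\xi_1,\dots,\xi_4,\Delta^{-1}]$. So $\bar R$ has dimension $4$, and is defined by the single relation
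\[\xi_3^p=\bar e_1\xi_2^p-\bar e_2\xi_1^p.\]
It is free over $R_0[\xi_1,\xi_2]$ on $1,\xi_3,\dots,\xi_3^{p-1}$, and $\xi_1,\Delta$ is a regular sequence in it.

\begin{lemma}\label{lem:zero}
Every nonzero element of $\Sigma_i$ has order exactly $0$, and every nonzero element of $\beta\Sigma_i$ has order exactly $1$. Every element of $S_2$ of order $0$ has the same leading form as an element of $\Sigma_2$.
\end{lemma}

\begin{proof}
For $\Sigma_1$ this is clear. For $\Sigma_2$, let $\Phi$ run over monomials. The leading forms of $1,\Theta_\Phi,\Phi\omega^2$ are independent over $R_0\otimes A_m$. So are those of $\beta(\Phi\omega^2)=2\Phi\omega\lambda_0$, which have order $1$. The other generators are $\beta$-cycles; for $p=2$ this holds because there are no Dickson invariants in degrees $9$ and $13$.

For the last assertion we again ignore $A_m$. The monomial basis of $P\oplus P'\omega$ has independent leading forms, and $\bar R[\xi_1^{-1}]\cap\bar R[\Delta^{-1}]=\bar R$. So a leading form of an element of $S_2$ is $\eta/\Delta$, where $\eta\in\bar R\otimes\Lambda(\lambda_0,\dots,\lambda_3)$ is congruent modulo $\Delta$ to a multiple $g\Omega$, with $\xi_1^{-1}$ allowed in $g$. Suppose it has order $0$. Its part of exterior degree $0$ then lies in $R_0$. Its part of exterior degree $4$ is an $R_0$-combination of leading forms of the $\Phi\omega^2$.

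In exterior degree $2$, the elements $\xi_1g,\xi_2g,\xi_3g$ lie in $\bar R/\Delta$ and have degree $p$ in the $\xi_j$. The image of $\xi_1g$ in
\[\bar R/(\Delta,\xi_1)=R_0[\xi_2,\xi_3]/(\xi_2^{p+1},\ \xi_3^p-\bar e_1\xi_2^p)\]
is killed by $\xi_2$ and $\xi_3$. Write it as $\sum_{a<p}h_a\xi_2^{p-a}\xi_3^a$. Multiplying by $\xi_2$ gives $h_a=0$ for $a>0$, and multiplying by $\xi_3$ then gives $h_0=0$. So we may take $g\in\bar R$, of degree $p-1$ in the $\xi_j$. As $\Delta$ has degree $p+1$, it follows that $\eta=g\Omega$. Thus $\eta/\Delta$ is an $R_0$-combination of leading forms of the $\Theta_\Phi$.
\end{proof}

\section{On the ring $H^*(BPU_n)[\xi_1^{-1}]$}\label{s:loc}

\subsection{The case $r=1$}

\begin{proposition}\label{pro:one}
If $r=1$, then \eqref{eq:EM} collapses, and $\res_1\colon L\to S_1[\xi_1^{-1}]$ is an isomorphism. It carries filtration to order, and type to order modulo $2p-2$. The image of $H$ is the part of order $\ge0$.
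\end{proposition}

\begin{proof}
Here $\cH_m=A_m=J_m$, and $\pi_1(\phi)$ restricts to $\phi^{p^2}$ on $T_m$. So the $E_2$-page $K\otimes A_m$ of \eqref{eq:HS} is generated by images of classes in $L$. Hence \eqref{eq:HS} and $\cL\Rightarrow L$ collapse. The products of monomials of $K$ with the $\pi_1(\phi)$, for $\phi$ in a basis of $A_m$, form a basis of $L$ adapted to the filtration. Now apply Lemma~\ref{lem:classes} and \eqref{eq:r1}.
\end{proof}

Thus $A/J=\Sigma_1$ when $r=1$. If $\epsilon$ denotes the ring homomorphism taking an element of order $\ge0$ to its component of order $0$, then
\begin{equation}\label{eq:eps}
\rho(x)\equiv\epsilon(\res_1x)\pmod J\qquad(x\in H).
\end{equation}

\subsection{The case $r=2$}
Write $A'=A_{pm}$ and $J'=J_{pm}$, so that
\[A'/J'=\F[d']\otimes\Lambda(\omega')\otimes A_m.\]
For odd $p$, the class $\omega'$ is represented by a nonzero multiple of $c_1$. Hence $J'$ then vanishes in weights $0$ and $1$.

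\begin{proposition}\label{pro:two}
Let $r=2$. Then $\gr L=\cL$, and the following hold.
\begin{enumerate}
\item The map $\res_2\colon L\to S_2[\xi_1^{-1}]$ is onto. The quotient filtration is the filtration by order, and type corresponds to order modulo $2p-2$.
\item The kernel $I$ of $\res_2$ is mapped isomorphically onto $K\otimes J'^{[1]}$ by $\res_1$, with the same correspondence of filtrations and types.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: generators.}
On $D_2$ the complexified adjoint representation of $U_n$ has Chern polynomial $\prod_{j,k}(Q_2(X)+Q_2(t_j-t_k))$. For odd $p$ its class $c_{p^4-p^3}$ therefore restricts to $-m^2e_1$. For $p=2$ the class $w_8$ of the real adjoint representation restricts to $e_1$. In either case we obtain $\tilde e\in H$ of type $0$ with $\res_2\tilde e=e_1$.

By Proposition~\ref{pro:one} and \eqref{eq:r1}, the $E_2$-page of \eqref{eq:HS} contains the ideal $K\otimes J'$, which is the annihilator of $\xi_3$. The quotient is
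\begin{equation}\label{eq:page}
K[d']\otimes A_m\otimes\big(\F[\xi_3]\otimes\Lambda(\lambda_2,\lambda_3)\ \oplus\ \F\omega'\big),
\end{equation}
where $\xi_3d'=\xi_4$ and $\xi_3\omega'=-\lambda_2\lambda_3$.

The class $\pi_1(\phi)$ represents $\phi\in J'$. Restrict $\tilde e$ and $\pi_2(\phi)$, for $\phi\in A_m$, to the subgroup $D_1$ of $PU_{pm}$. They become $(d')^{p^2}$ and $(\phi^{[1]})^{p^2}$. By \eqref{eq:eps} they represent $d'$ and $\phi$ modulo $J'$ and $\omega'$. So the $E_2$-page is generated by images of classes in $L$, together with $\omega'$.

Define three subspaces of $L$, with $\phi$ running over homogeneous bases of $J'$ and $A_m$:
\[I=\sum_\phi K\pi_1(\phi),\qquad X'=\sum_\phi K[\tilde e]\,\pi_2(\phi),\qquad X=X'\cdot\big(\F[\xi_3]\otimes\Lambda(\lambda_2,\lambda_3)\big).\]
We use the same letters for the corresponding spans in $\cL$.

\emph{Step 2: collapse.}
Only odd $p$ needs an argument. Let $\delta$ be a first nonzero differential of \eqref{eq:HS}. Then $\xi_3\delta\omega'=0$, so $\delta\omega'\in K\otimes J'$. But $\delta\omega'$ has excess less than $p^2$, whereas nonzero elements of $K\otimes J'$ have excess at least $2p^2+1-p/2$. So \eqref{eq:HS} collapses.

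Let $\bar u\in\cL$ represent $\omega'$. Then $\cL=I\oplus X\oplus X'\bar u$. Expanding $\xi_3\bar u+\lambda_2\lambda_3$ in the monomial basis gives $(\xi_3-g)\bar u\in I\oplus X$, where $g\in X'$ has higher Hochschild--Serre filtration than $\xi_3$. If $\delta$ is now a first nonzero differential of $\cL\Rightarrow L$, then $(\xi_3-g)\delta\bar u=0$. So the leading term of $\delta\bar u$ in \eqref{eq:HS} is killed by $\xi_3$, and the same bound on the excess gives $\delta\bar u=0$.

Thus $\gr L=\cL$. For a lift $u$ of $\bar u$ we have $L=I\oplus X\oplus X'u$, and the monomial basis is adapted to the filtration.

\emph{Step 3: the restrictions.}
The map $\res_2$ kills $I$, and takes $X$ and $X'$ bijectively to $P$ and $P'$. For odd $p$ write
\[(\xi_3-g_1)u\equiv-\lambda_2\lambda_3+g_0\pmod I,\qquad g_1\in X',\ g_0\in X.\]
The monomials of $g_0$ differ from $\lambda_2\lambda_3$, but have the same degree and no greater excess. So none is divisible by $\lambda_2\lambda_3$ unless it contains $\lambda_0$.

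Apply $\res_2$ and work modulo $(\lambda_0,\lambda_1)$, where $1,\lambda_2,\lambda_3,\nu$ is a basis over $\F[\xi_1^{\pm1},\xi_2,\xi_3,e_1]\otimes A_m$. The coefficient $h$ of $\nu$ in $\res_2u$ satisfies $(\xi_3-g_1)h=-\Delta$. Since $g_1$ does not involve $\xi_3$, we get $h=-\xi_1^p$. Hence, modulo $P$, the class $\res_2u$ is $\nu$ times a unit of $P'$.

By Lemma~\ref{lem:S2}, for every $p$ the map $\res_2$ is onto with kernel $I$. Lemma~\ref{lem:classes} now gives (2).

The monomials of $O[\xi_1^{-1}]$ have independent leading terms in \eqref{eq:page}. So on this subring of $L/I$, filtration and type are given by order. The leading term $\xi_1^p\xi_3$ of $\Delta$ is a non-zero-divisor in \eqref{eq:page}, and a power of $\Delta$ multiplies any element of $L/I$ into $O[\xi_1^{-1}]$. This proves (1).
\end{proof}

\subsection{The subring $\Sigma$}
For $r=1,2$ define
\[\Sigma=\{x\in L\mid \res_ix\in\Sigma_i\text{ for }1\le i\le r\}.\]

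\begin{lemma}\label{lem:glue}
If $r=2$, then $\res_2\Sigma=\Sigma_2$.
\end{lemma}

\begin{proof}
Both $D_1$ and $D_2$ lie in $V_1\times PU_{pm}$. Apply \eqref{eq:eps} to the second factor, and write $\epsilon$ also for $1\otimes\epsilon$. For $x\in L$ we get
\begin{equation}\label{eq:glue}
\res_1x=\epsilon(\res_2x)\quad\text{in }H^*(BV_1)[\xi_1^{-1}]\otimes A'/J'.
\end{equation}

For $\phi\in A'$, let $\kappa(\phi)$ be the image of $\phi^{[1]}$ in this ring. To compute it, use the total Steenrod power $St\colon H^*(-)\to H^*(BV_1\times-)$ associated with the regular action of $V_1$. It sends a first Chern class $t$ to $Q_1(t)$. Hence $\kappa(\phi)=\epsilon\,St(\res_1\tilde\phi)$ for any lift $\tilde\phi\in H_{pm}$.

By Proposition~\ref{pro:one} we may choose $\res_1\tilde\phi$ to be homogeneous of order $0$. In particular $\kappa(J')=0$. On polynomial classes $\epsilon$ can be identified with restriction to $z_2=0$, where $d'=y_2^{p^2-p}$. Using \eqref{eq:hyper} we find
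\[\kappa(d')=\tau^p=\epsilon(e_1)-d^{p^2},\qquad \kappa(\phi)=\epsilon(\phi^{[2]})\quad(\phi\in A_m).\]
Since $(\omega')^2=0$, we also have $\kappa(\omega')=Q_1(\omega')=\xi_1^{p-1}\omega'$.

On the domain $\F[d']\otimes A_m$, the component of $\kappa(\phi)$ of highest degree in the second factor is $\phi^{p^2}$. Therefore $1\otimes\kappa$ is injective on $K\otimes A'/J'$. The image $\Sigma_1'$ of $\Sigma_1$ is generated by
\[d,\qquad \omega\otimes1,\qquad \epsilon(e_1),\qquad \epsilon(A_m^{[2]}),\qquad \xi_1^{p-1}\omega'.\]

We claim that $\epsilon(\Sigma_2)\subseteq\Sigma_1'$. We have $\epsilon(\xi_2)=d\xi_1$, $\epsilon(\xi_3)=d^{p+1}\xi_1$ and $\epsilon(\Delta)=0$. So \eqref{eq:rel} gives $\epsilon(e_2)=d^p\epsilon(e_1)-d^{p^2+p}$. Next, $\epsilon(\Phi)=\xi_1^{p-1}\Phi(1,d,d^{p+1})$ and $\epsilon(\omega)=\omega\otimes1+\omega'$. On $V_1$ we have $\lambda_j\lambda_0=\xi_j\omega$, so Euler's formula gives $\epsilon(\dot\Phi\lambda_0)=-\epsilon(\Phi)(\omega\otimes1)$. Hence
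\[\epsilon(\Theta_\Phi)=\epsilon(\Phi)\omega',\qquad \epsilon(\Phi\omega^2)=2\epsilon(\Phi)(\omega\otimes1)\omega',\]
which proves the claim.

Now choose $x\in L$ with a prescribed restriction in $\Sigma_2$. By \eqref{eq:glue} and the claim, $\res_1x\in\Sigma_1+K\otimes J'^{[1]}$. By Proposition~\ref{pro:two}(2) we can subtract an element of $I$ to bring $x$ into $\Sigma$.
\end{proof}

\begin{proposition}\label{pro:Sigma}
The subring $\Sigma$ has type $0$ and lies in $F^0L$. Moreover $\Sigma\cap F^1L=0$ and $\beta\Sigma\cap F^2L=0$, and the image of $H$ lies in $\Sigma+F^1L$.
\end{proposition}

\begin{proof}
For $r=1$ use Proposition~\ref{pro:one} and Lemma~\ref{lem:zero}. Let $r=2$.

If $I=0$, filtration and type can be read off from $\res_2$. Otherwise choose $0\ne\phi\in J'$. Multiplication by $\pi_1(\phi)$ maps $L$ into $I$, and $\phi^{[1]}$ is a non-zero-divisor of order $0$. So $\res_1$ respects filtration and type on all of $L$. Proposition~\ref{pro:two} then shows that the filtration of $x$ is the smaller of the orders of $\res_1x$ and $\res_2x$. In both cases Lemma~\ref{lem:zero} gives all assertions but the last.

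By Lemmas~\ref{lem:zero} and \ref{lem:glue}, the image of $H$ lies in $\Sigma+F^1L+(I\cap F^0L)$. The part of $I$ of order $0$ is contained in $\Sigma$, and this finishes the proof.
\end{proof}

\section{Removing the localization}\label{s:unloc}

\begin{proposition}\label{pro:unloc}
Let $r\in\{1,2\}$.
\begin{enumerate}
\item For $s\ge2p-2$ the map $\cH^s\to\cL^s$ is injective.
\item For $s\ge2p-2$ we have $\ker\beta=\operatorname{im}\beta$ in $\cH^s$, and reduction maps $\cH^s_{\Z_p}$ isomorphically onto this subspace.
\item The spectral sequence \eqref{eq:EM} collapses over $\F$ and over $\Z_p$.
\item Let $x\in F^1L$, and if $r=2$ assume $\res_2x\in S_2$. Then $x$ comes from $F^1H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $(\cL,\beta)$ is acyclic, since the unit $\xi_1^2$ is a boundary. For $r=1$, statement (1) and the first half of (2) therefore follow from \eqref{eq:r1}. We now prove them for $r=2$.

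\emph{Step 1: $\xi_1$ acts injectively on $\cH[\xi_2^{-1}]$.}
Filter $(C/\xi_1)[\xi_2^{-1}]$ by the cohomological degree in the variables other than $\lambda_1,\xi_2$. The filtration is finite in each bidegree, because the variables belonging to $\gamma_j$, $j\ge2$, have a larger ratio of weight to cohomological degree than $\xi_2$. By \eqref{eq:Tate} with $i=2$, the $E_2$-page is
\[\F[\xi_2^{\pm1},\xi_3,\xi_4]\otimes\Lambda(\lambda_0,\dots,\lambda_3)\otimes A_m.\]
It is spanned by images of cocycles of $C[\xi_2^{-1}]$, namely monomials times the invariants $\rho\pi_2(\phi)$. Hence $\cH[\xi_2^{-1}]\to H^*(C/\xi_1)[\xi_2^{-1}]$ is onto, which proves the claim.

It follows that $\xi_1$-power torsion in $\cH$ is also $\Delta$-power torsion. Moreover $\Delta I=0$, since $\res_1\Delta=0$. By Proposition~\ref{pro:two} we obtain
\begin{equation}\label{eq:incl}
O[\Delta^{-1}]\subseteq\cH[\Delta^{-1}]\subseteq\cL[\Delta^{-1}]=O[\xi_1^{-1},\Delta^{-1}].
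\end{equation}

\emph{Step 2: a Mayer--Vietoris sequence.}
The local cohomology of $C$ at $(\xi_1,\xi_2)$ is computed from the complex of Lemma~\ref{lem:acyclic}. One replaces $\F[\xi_1,\xi_2]$ by $(\xi_1\xi_2)^{-1}\F[\xi_1^{-1},\xi_2^{-1}]$ and raises degrees by $2$. The result vanishes in positive cohomological degrees.

The ideal $(\xi_1,\Delta)$ has the same radical as $(\xi_1,\xi_2)$. Let $\cQ$ be the cokernel of $\cL\oplus\cH[\Delta^{-1}]\to\cL[\Delta^{-1}]$. Then for $s\ge1$ we have exact sequences
\begin{equation}\label{eq:MV}
0\to\cQ^{s-1}\to\cH^s\to\cL^s\oplus\cH[\Delta^{-1}]^s\to\cL[\Delta^{-1}]^s\to\cQ^s\to0.
\end{equation}
By \eqref{eq:incl}, $\cQ^{s-1}$ is the kernel of $\cH^s\to\cL^s$.

\emph{Step 3: $\cQ^s=0$ for $s\ge2p-3$, and $\cQ^{2p-4}=\beta\cQ^{2p-5}$.}
The image of $\cL$ in $\cL[\Delta^{-1}]$ contains $\bar R[\xi_1^{-1}]$ and $\Omega/\Delta$. So $\cQ$ is a quotient of $Y\otimes\Lambda(\lambda_0,\dots,\lambda_3)\otimes A_m$, where
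\[Y=H^2_{(\xi_1,\Delta)}(\bar R)=H^2_{(\xi_1,\xi_2)}(\bar R).\]
The module $Y$ is free over $R_0$ on the $\xi_1^{-j}\xi_2^{-k}\xi_3^a$ with $j,k\ge1$ and $0\le a<p$. For $p=2$ these have negative order, and we are done.

For odd $p$, the top generator $\theta=\xi_3^{p-1}/\xi_1\xi_2$ has order $2p-6$. The three generators $\theta_1,\theta_2,\theta_3$ of order $2p-8$ can be numbered so that $\xi_j\theta_k=\delta_{jk}\theta$. In orders $\ge2p-4$, the module $\cQ$ is spanned over $R_0\otimes A_m$ by the $\theta_k\lambda_0\lambda_1\lambda_2\lambda_3$ and by products of $\theta$ with at least two of the $\lambda_j$.

An element $y\in Y$ of order $\ge2p-10$ is killed by $\Delta$. It is therefore represented by $g/\Delta$ with $g\in\bar R[\xi_1^{-1}]$. So $y\Omega$, multiplied by any of the $\lambda_j$, vanishes in $\cQ$. Since $\xi_1$ is onto on $Y$, the relations
\[y\Omega\lambda_1=\xi_1y\,\lambda_1\lambda_2\lambda_3,\qquad \theta_l\Omega\lambda_0=\pm\theta\lambda_0\lambda_j\lambda_k\quad(\{j,k,l\}=\{1,2,3\})\]
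kill all the listed generators except the $\theta\lambda_j\lambda_k$. These have order $2p-4$, and $\theta\lambda_j\lambda_k=\beta(\theta_l\lambda_l\lambda_j\lambda_k)$ for any $l\in\{1,2,3\}\setminus\{j,k\}$. This completes Step 3.

Statement (1) now follows from \eqref{eq:MV}. The three localized complexes in \eqref{eq:MV} are $\beta$-acyclic, as $\xi_1^2$ and $\Delta^2$ are boundaries. So for $s\ge2p-2$ the $\beta$-homology of $\cH$ in degree $s$ is that of $\cQ$ in degree $s-2$, which is zero.

\emph{Step 4: conclusion for $r=1,2$.}
A summand $\Z_p$ or $\Z/p^a$, $a\ge2$, of $\cH^s_{\Z_p}$ would give $\beta$-homology in degree $s$. This proves the rest of (2).

Differentials land in filtration at least $2p-1$. There both $E_2$-pages embed in $\cL$, which has no differentials. This proves (3).

For $r=1$, statement (4) is contained in Proposition~\ref{pro:one} and \eqref{eq:r1}. For $r=2$, the leading term of $x$ maps into $O[\Delta^{-1}]$, because $S_2\subseteq O[\Delta^{-1}]$. By \eqref{eq:incl} and \eqref{eq:MV} it comes from $\cH$. By (3) we may subtract a class of $F^1H$ so as to raise the filtration of $x$. The hypothesis is preserved, and the process terminates.
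\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p\nmid n$, then $\rho$ is an isomorphism over $\F_p$ and $\Z_p$, by Lemma~\ref{lem:acyclic}. So let $r\in\{1,2\}$. Let $B\subseteq H$ be the subring of classes of type $0$ whose image in $L$ lies in $\Sigma$. We show that $\rho\colon B\to A$ is bijective.

By Proposition~\ref{pro:unloc}, $F^{2p-2}H$ embeds in $L$. If $x\in B$ and $\rho(x)=0$, then $x\in F^{2p-2}H$, and its image lies in $\Sigma\cap F^1L=0$. So $x=0$.

Given $f\in A$, Proposition~\ref{pro:unloc}(3) provides a lift $\tilde f$ of type $0$. By Proposition~\ref{pro:Sigma} there is $x\in\Sigma$ with $\tilde f-x\in F^1L$. As $\Sigma_2\subseteq S_2$, Proposition~\ref{pro:unloc}(4) lifts this difference to $F^1H$, and we may take the lift to have type $0$. Subtracting it from $\tilde f$ gives a preimage of $f$ in $B$.

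The inverse of $\rho|_B$ is the required section over $\F_p$. Extension of scalars gives it over every field of characteristic $p$, and in characteristic $0$ the map $\rho$ is bijective.

Next let $B_p\subseteq H^*(BPU_n;\Z_p)$ be the subring of classes $x$ of type $0$ whose reduction $\bar x$ lies in $B$. If $x\in B_p$ and $\rho(x)=0$, then $x\in F^{2p-2}$ and $\bar x=0$. By Proposition~\ref{pro:unloc}(2) and (3), $x=0$.

Let $f$ be an invariant over $\Z_p$. Choose a lift $x$ of type $0$, and let $b\in B$ lift $\bar f$. Then $b-\bar x\in F^{2p-2}H$, so $\beta b\in F^{2p-1}H$. The image of $\beta b$ in $L$ lies in $\beta\Sigma\cap F^2L=0$, and hence $\beta b=0$. The leading term of $b-\bar x$ is therefore a $\beta$-cycle. By Proposition~\ref{pro:unloc}(2) and (3), we can add to $x$ a class of type $0$ in $F^{2p-2}$ so as to raise the filtration of $b-\bar x$. After finitely many steps $\bar x=b$. So $\rho$ maps $B_p$ isomorphically onto the invariants over $\Z_p$.

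Finally let $R=\Z[1/N]$. All groups involved are finitely generated over $R$ in each degree, so $\rho_{PU_n;R}$ is onto. Its kernel is the direct sum, over the primes $p\mid n$ with $p\nmid N$, of the kernels of $\rho_{PU_n;\Z_p}$. Hence each invariant $f$ has exactly one lift $\sigma(f)$ whose image lies in $B_p$ for all these primes. The $B_p$ are graded subrings, so uniqueness makes $\sigma$ a homomorphism of graded $R$-algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
We have $SU_n/\mu_\ell=\widetilde G/S^1$, where
\[\widetilde G=\{(g,z)\in U_n\times S^1\mid\det g=z^{n/\ell}\}\]
and $S^1$ is embedded by $z\mapsto(z,z^\ell)$. The ring
\[H^*(B\widetilde G;\Z)=\Z[c_1,\dots,c_n,v]/(c_1-(n/\ell)v)\]
is the ring of Weyl group invariants of $\widetilde G$, and $\Ga$ acts on $v$ by $v\mapsto v+\ell t$. So the analogue of \eqref{eq:EM} has the Weyl group invariants of $SU_n/\mu_\ell$ in filtration $0$. It suffices to show that it collapses over each $\Z_p$.

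If $p\nmid\ell$, the module is acyclic. If $p\nmid n/\ell$, the spectral sequence is that of $PU_n$. Otherwise $r=2$ and $p\mid\ell$, and modulo $p$ the module is $(M/c_1)[v]$ with $v$ invariant. Let $\widetilde\cH$ be its cohomology and $\widetilde\cL=\widetilde\cH[\xi_1^{-1}]$.

By \eqref{eq:HS}, the weight $1$ part of $\cL^0$ is spanned by $\lambda_0\lambda_1/\xi_1$, or by $\xi_2/\xi_1$ if $p=2$. This class has nonzero Bockstein, whereas $\beta c_1=0$ because $p^2\mid n$. So $c_1=0$ in $\cL$. By Proposition~\ref{pro:unloc}(1) we obtain exact sequences
\[0\to\cH^s[v]\to\widetilde\cH^s\to\cH^{s+1}[v]\to0\qquad(s\ge2p-2),\]
and likewise for $\widetilde\cL^s$ for all $s$. Thus $\widetilde\cH^s$ embeds in $\widetilde\cL^s$ for $s\ge2p-2$.

These sequences commute with $\beta$ up to sign. Filtering by powers of $v$ and using Proposition~\ref{pro:unloc}(2), we see that $\widetilde\cH$ has no $\beta$-homology for $s\ge2p-1$. So in this range, which contains the targets of all differentials, the $E_2$-page over $\Z_p$ embeds in $\widetilde\cL$.

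The ring $\widetilde\cL$ is generated over $\cL$ by $v$ and a class of weight $1$ with $s=-1$. Both have excess at most $1+p/2$. A differential lowers the excess by at least $p^2+p/2-1$, so its value on either would have excess below the minimum $1-p/2$. The classes of $\cL$ are permanent cycles by naturality. Hence there are no differentials.
\end{proof}

\appendix
\section{Translation of symmetric polynomials}

The coaction on $M$ is given by
\begin{equation}\label{eq:coact}
c_j\mapsto\sum_a\binom{n-j+a}{a}c_{j-a}t^a,\qquad c_0=1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:acyclic}]
Let $q=p^r$, and filter $M$ by giving $c_j$ degree $j-q$ for $j\ge1$. The filtration is finite in each weight. Since $\binom nj\equiv0$ for $0<j<q$, the coaction preserves it. The graded coaction sends $c_q$ to $c_q+mt^q$ and fixes the other $c_j$. So $\gr M$ is a sum of copies of $\F[t^q]$. Hence $M$ is acyclic over the algebra generated by the $\gamma_j$ with $j\ge r$, which gives the first assertion.

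Filter $\F[t_1,\dots,t_n]$ by the $M$-submodules generated in weights $\le k$. The quotients are sums of copies of the $\Ga$-module $M$, and $\partial$ is the projection onto the top one. So $\ker\partial$ is acyclic in the same sense, and every element of $M'$ is $\partial g$ for some $g$ killed by all $\gamma_j$, $j\ge r$. The polynomial $(\gamma_0\cdots\gamma_{r-1})^{p-1}g$ is translation invariant, which gives the second assertion.
\end{proof}

The next argument is a variant of the periodicity argument of Almkvist and Fossum \cite{AF} for cyclic groups.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Put $\gamma=\gamma_{i-1}$ and work modulo $t^q$. The coefficient in \eqref{eq:coact} is then $(-1)^a\binom{j-1}a$. By Lucas's theorem it vanishes if some power $p^b\le q$ divides $j-a$ but not $j$. In particular the coaction is linear in the $c_j$. Below, ``degree'' means polynomial degree in the $c_j$.

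List the $c_j$ with $q\nmid j$ as $f_1,\dots,f_k$, ordered first by the $p$-adic valuation of $j$ and then by $j$. Here $k=n-n/q$. Put
\[N_l=M/(c_q^q,c_{2q}^q,\dots,c_n^q,f_1,\dots,f_l).\]
Then $f_l$ is an invariant non-zero-divisor in $N_{l-1}$.

We claim that $N_{l-1}[f_l^{-1}]$ is free over $\F[\gamma]/(\gamma^p)$. Let $f_l=c_j$. As operators on $N_{l-1}$ we have
\[[\gamma,c_{j+1}^{q/p}]=-j\,c_j^{q/p}\quad\text{if }p\nmid j,\qquad [\gamma,c_{j+p}]=-(j/p)\,c_j\quad\text{if }p\mid j.\]
So the localization has an operator $U$ with $[\gamma,U]=1$. Then $\sum_a\gamma^aU^{p-1}\gamma^{p-1-a}=-1$, and Higman's criterion gives the claim.

We show by descending induction that $N_l$ is free in degrees greater than $l$. For $l=k$ it vanishes in those degrees. If the statement holds for $l$, then multiplication by $f_l$ on $N_{l-1}$ is injective with free cokernel from degree $l$ onwards. So each homogeneous part of $N_{l-1}$ of degree at least $l$ is a summand of $N_{l-1}[f_l^{-1}]$, and is free.

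Thus $N_0$ is free in positive degrees. Filtering $M$ by powers of the ideal $(c_q^q,\dots,c_n^q)$ exhibits the quotient in the lemma as an iterated extension of copies of the positive part of $N_0$. It is therefore free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.

\bibitem{Be} D. J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

\bibitem{BW} D. J. Benson and J. A. Wood, \emph{Integral invariants and cohomology of $BSpin(n)$}, Topology 34 (1995), 13--28.

\bibitem{CG} D. Crowley and X. Gu, \emph{On $H^*(BPU_n;\Z)$ and Weyl group invariants}, arXiv:2103.03523.

\bibitem{Fa1} F. Fan, \emph{The cohomology of the classifying space of $PU(4)$}, arXiv:2405.08256.

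\bibitem{Fa2} F. Fan, \emph{Counterexamples to a conjecture of Adams}, arXiv:2501.07797.

\bibitem{Fa3} F. Fan, \emph{A formula for the mod $p$ cohomology of $BPU(p)$}, arXiv:2503.23399.

\bibitem{Fe} M. Feshbach, \emph{The image of $H^*(BG,\Z)$ in $H^*(BT,\Z)$ for $G$ a compact Lie group with maximal torus $T$}, Topology 20 (1981), 93--95.

\bibitem{Gu} X. Gu, \emph{The cohomology of $BPU(p^m)$ and invariant polynomials}, arXiv:2306.17599.

\bibitem{To} H. Toda, \emph{Cohomology of classifying spaces}, Homotopy theory and related topics, Adv. Stud. Pure Math. 9 (1987), 75--108.

\bibitem{Ve} G. Vezzosi, \emph{On the Chow ring of the classifying stack of $PGL_{3,\mathbb C}$}, J. Reine Angew. Math. 523 (2000), 1--54.

\bibitem{Vi} A. Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. 610 (2007), 181--227.

\end{thebibliography}

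\end{document}
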